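\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]

\newcommand{\F}{\mathbb F}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}

\begin{document}
\sloppy

\title{A flat wall theorem for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a flat wall theorem for matroids represented over a finite field. Suppose that such a matroid has a large grid minor and has neither $M(K_t)$ nor its dual as a minor. Then, up to duality and a perturbation whose rank depends only on $t$ and the field, a large subgrid lies in a planar patchwork that meets the rest of the matroid only in the span of the vertices on its outer face.
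\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F$; all constants may depend on it. Our matroids come with representations over $\F$, so their elements are vectors. We write $\spn A$ for the span of $A$, and $Z(M)\subseteq\F^{E(M)}$ for the space of linear dependencies of $M$. A matroid $M'$ on $E(M)$ is a {\em $\rho$-perturbation} of $M$ if
$$\dim(Z(M)+Z(M'))-\dim(Z(M)\cap Z(M'))\le\rho .$$
A matroid is {\em $t$-free} if it has no $M(K_t)$-minor and no $M(K_t)^*$-minor.

The next definitions come from Geelen, Gerards and Whittle~\cite{triples}. Let $V$ be an independent set of vectors, called {\em vertices}, in a space containing $M$. It is {\em coupled} if no circuit of $M\cup V$ contains three vertices. The {\em patches} are the components of $M/V:=(M\cup V)/V$, and the {\em attachments} of a patch $B$ form the smallest subset of $V$ that spans $\spn B\cap\spn V$. The pair $(M,V)$ is a {\em patchwork} if $V$ is coupled and no patch has more than three attachments. Its {\em skeleton} is the graph on $V$ in which two vertices are adjacent when they are attachments of a common patch. When $V$ spans $M$, a patchwork is just a representation with at most two non-zero entries in each column, that is, a frame matrix.

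An {\em $n$-grid} is a square grid with $n^2$ vertices. A grid {\em in} a grid $G$ is the subgraph induced by a rectangle. We write $G^*$ for the grid formed by the bounded faces of $G$, each of its edges being identified with the edge of $G$ that it crosses. A grid $H$ is {\em flat} in $M$ if there are a set $A\subseteq E(M)$, a patchwork $(M|A,V)$, and a set $X\subseteq V$ such that
\begin{itemize}
\item[(F1)] $\spn{A\cup V}\cap\spn{E(M)\setminus A}\subseteq\spn X$,
\item[(F2)] the skeleton has a plane drawing with $X$ on the outer face, and
\item[(F3)] $M(H)$ is a minor of $M|A$, and no patch contains all the edges of a $5$-grid in $H$.
\end{itemize}

\begin{theorem}\label{main}
For each $t$ there is an integer $\rho$ such that, for each $k$, there is an integer $n$ with the following property. If $M$ is $t$-free and $M(G)$ is a minor of $M$, where $G$ is an $n$-grid, then either
\begin{itemize}
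\item some $k$-grid in $G$ is flat in a $\rho$-perturbation of $M$, or
\item some $k$-grid in $G^*$ is flat in a $\rho$-perturbation of $M^*$.
\end{itemize}
\end{theorem}

Note that $\rho$ does not depend on $k$, and that there is no connectivity hypothesis. Every $\F$-representable matroid of sufficiently large branch-width has an $n$-grid minor~\cite{grid}, so we also get the following.

\begin{corollary}
For each $t$ there is an integer $\rho$ such that, for each $k$, if $M$ is $t$-free and has sufficiently large branch-width, then some $\rho$-perturbation of $M$ or of $M^*$ has a flat $k$-grid.
\end{corollary}

\section{Motivation}

\subsection*{Graph minors}
The flat wall theorem of Robertson and Seymour~\cite{GM13} says that, in a graph with a huge wall and no $K_t$-minor, one can delete boundedly many vertices so that a large subwall, together with everything attached to its interior, is planar up to $3$-separations. Both their algorithm for disjoint paths and their structure theorem start from it. Kawarabayashi, Thomas and Wollan~\cite{KTW} gave a proof in two stages, excluding first long jumps and then local crosses. We follow that plan.

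\subsection*{Matroid minors}
Geelen, Gerards and Whittle have announced a structure theorem for minor-closed classes over a finite field~\cite{survey,rota}. The idea that frame matrices, duality and perturbations give the right description is theirs. In~\cite{triples} they prove that every coupled set extends to a patchwork, and they present this as the counterpart of the two-linkage theorem in the flat wall argument. As far as we know, no statement and proof of a flat wall theorem for matroids has appeared. The closest result that we know is McCarty's local structure theorem for vertex-minors~\cite{McCarty}.

\subsection*{The form of the conclusion}
A frame matrix on a planar graph, with arbitrary non-zero entries, gives a $t$-free matroid when $t$ is large. Indeed, its simple minors have size linear in their rank, and $M(K_t)^*$ has too few elements to be a frame matroid when $t\ge7$. Duals and bounded perturbations of these matroids also exclude large cliques and their duals; see Lemma~\ref{perturb}. Theorem~\ref{main} says that, locally and up to patches, there are no other examples.

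\subsection*{The proof}
Three difficulties do not arise in graphs. First, a long jump is now a vector, and its support may cover the whole grid (Section~\ref{sec:long}). Second, a grid minor need not come from anything like a subdivision, and repairing this is what forces the choice between $M$ and $M^*$ (Section~\ref{sec:local}). Third, the elements of one subdivided edge may be scattered throughout the matroid. We therefore first find a planar piece after contracting a sparse wall (Section~\ref{sec:piece}). We then compare the pieces obtained from several nested walls in order to undo the contraction (Section~\ref{sec:main}).

The theorem is local; we do not prove the global structure theorem announced in~\cite{survey}. Our bounds come from Ramsey's theorem and we do not compute them.

\section{Perturbations and connectivity}

Undefined terminology is as in Oxley~\cite{Oxley}. We write $\lambda_M(P)=r(P)+r(E(M)\setminus P)-r(M)$. Graphic matroids are uniquely representable, so after scaling we may assume that the dependencies of a given graphic minor are the circulations of an oriented graph.

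If $M'$ is a $\rho$-perturbation of $M$, then the same holds for their duals and for corresponding minors. Adding a matrix of rank $\rho$ to a representation gives a $2\rho$-perturbation.

\begin{lemma}\label{perturb}
For all $t$ and $\rho$ there exists $t'$ such that every $\rho$-perturbation of a $t$-free matroid is $t'$-free.
\end{lemma}

\begin{proof}
By duality and induction on $\rho$, it suffices to find an $M(K_t)$-minor in a $1$-perturbation $N$ of a large clique $K$. Let $Z$ be the space of circulations of $K$. If $Z(N)=Z+\spn w$, delete the edges at a vertex where $w$ violates conservation; a clique remains. Otherwise $Z(N)=\{z\in Z:a\cdot z=0\}$ for some $a$. Order the vertices and orient all edges forwards. By Ramsey's theorem, $a$ is constant on a $K_{2t}$. The edges from its first half to its second half give an $M(K_{t,t})$-restriction of $N$, and $K_{t,t}$ has a $K_t$-minor.
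\end{proof}

Disjoint sets are {\em skew} in $M$ if the restriction to their union is the direct sum of the restrictions to the sets. A set $P$ {\em splits} $D$ if $D\cap P$ and $D\setminus P$ are both non-empty. Since $\lambda$ adds over direct sums and does not increase in minors, we have the following.

\begin{lemma}\label{split}
A set $P$ splits at most $\lambda_M(P)$ members of any skew family of connected sets.
\end{lemma}

\begin{lemma}\label{uncross}
If $S\subseteq P'$, $S\cap P=\emptyset$, and $S'\cap(P\cup P')=\emptyset$, then
$\lambda_{M/S}(P\cap P')\le\lambda_{M/S}(P)+\lambda_{M/S'}(P')$.
\end{lemma}

\begin{proof}
Let $E=E(M)$. We have $\lambda_{M/S}(P)=r(P\cup S)+r(E\setminus P)-r(S)-r(M)$, and similarly for $P'$. Apply submodularity to $P\cup S$ and $P'\cup S'$, whose intersection is $(P\cap P')\cup S$, and to $E\setminus P$ and $E\setminus P'$. The two unwanted terms are the ranks of $P\cup P'\cup S'$ and $E\setminus(P\cup P')$. These sets cover $E$ and both contain $S'$, so their ranks sum to at least $r(M)+r(S')$.
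\end{proof}

\begin{lemma}\label{glue}
Let $A,Q,T$ be disjoint sets in $M$ with $(M/T)|Q=M|Q$, and let $N=(M/T)|(A\cup Q)$. Form $M'$ by gluing a space containing $N$ to the span of $M\del A$ along their copies of $\spn Q$. Then $M'$ is a $2\lambda_{M/Q}(A)$-perturbation of $M$.
\end{lemma}

\begin{proof}
We have $Z(M')=Z(N)+Z(M\del A)$. Let $Z_0=Z(M|(A\cup Q))+Z(M\del A)$. This lies in $Z(M')$, and it has codimension $c:=\lambda_{M/Q}(A)$ in $Z(M)$.

Each member of $Z(N)$ is the restriction of some $z\in Z(M)$ supported on $A\cup Q\cup T$. Suppose that $z=z_1+z_2$, with $z_1\in Z(M|(A\cup Q))$ and $z_2\in Z(M\del A)$. Then $z_2$ is supported on $Q\cup T$, so its restriction to $Q$ is a dependency of $M|Q$. Hence $z$ restricts to a dependency of $M|(A\cup Q)$. Thus $Z_0$ has codimension at most $c$ in $Z(M')$.
\end{proof}

\section{Patchworks}

Let $V$ be an independent set of vectors. For each circuit $K$ of $M/V$, the space $\spn K\cap\spn V$ is spanned by one vector, possibly zero, which we call the {\em base vector} of $K$. For any $T\subseteq E(M)$, the space $\spn T\cap\spn V$ is spanned by the base vectors of the circuits of $M/V$ in $T$. In a space spanned by vectors with at most two non-zero coordinates, every minimal support has size at most two. It follows that $V$ is coupled if and only if each base vector has at most two non-zero coordinates.

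Note that a patch $B$ of a patchwork has $\lambda_{M\cup V}(B)\le3$. Note also that a restriction of a patchwork is a patchwork, with smaller patches and a smaller skeleton. We use two results from~\cite[Theorem 15.1 and Lemma 11.1]{triples}.

\begin{theorem}\label{ggw}
If $X$ is coupled in $M$, then there is a patchwork $(M,V)$ with $X\subseteq V$.
\end{theorem}

\begin{lemma}\label{adjacent}
If $u$ and $v$ are distinct attachments of a patch $B$ of a patchwork $(M,V)$, then $B$ contains a circuit of $M/V$ whose base vector has support $\{u,v\}$.
\end{lemma}

Let $X$ be a cyclically ordered independent set. A {\em triple} is a subspace of $\spn X$ spanned by one vector with at least three non-zero coordinates. A {\em cross} is a subspace spanned by two vectors with supports $\{a,c\}$ and $\{b,d\}$, where $a,b,c,d$ occur in this cyclic order.

\begin{lemma}\label{planar}
Either $\spn K\cap\spn X$ is a triple or a cross for some $K\subseteq E(M)$, or there is a patchwork $(M,V)$ with $X\subseteq V$ whose skeleton is planar.
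\end{lemma}

\begin{proof}
If $X$ is not coupled, then a base vector gives a triple. Otherwise apply Theorem~\ref{ggw}, choosing $|V|$ minimum. The skeleton has no separation $(G_1,G_2)$ of order at most three with $X\subseteq V(G_1)\ne V$, since then $(M,V(G_1))$ would be a patchwork. In this situation the two-paths theorem~\cite[(2.4)]{GM9} says that either the skeleton is planar, or it has two disjoint paths, internally disjoint from $X$, that join crossing pairs of $X$.

In the second case take the paths as short as possible, and assign each of their edges to a patch having both ends as attachments. No patch is used twice. The union $K$ of the circuits that Lemma~\ref{adjacent} provides for these edges gives a cross.
\end{proof}

\section{Routing in a grid}

A {\em network} is an oriented graph together with some homogeneous linear {\em constraints} on the {\em potentials} $x\in\F^{V}$. It may have a {\em ground} vertex, whose potential is zero. Its matroid is the one whose row space consists of the vectors $(x_{{\rm head}(e)}-x_{{\rm tail}(e)})_e$, where $x$ satisfies the constraints. Deleting or contracting an edge of the graph has the same effect on the matroid.

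Distances in grids are measured in the maximum norm. A {\em site} is a grid in a larger grid, possibly a single vertex. Distinct sites are {\em $s$-spaced} if each is at distance at least $s$ from the boundary, the horizontal ranges of any two are equal or at least $s$ apart, and the same holds for their vertical ranges. The next lemma is standard; compare~\cite{GM7}.

\begin{lemma}\label{route}
Let $H$ be a plane graph, let $o$ be a vertex on its outer face, and let $h_1,\ldots,h_m$ be pairwise non-adjacent vertices other than $o$. Then there exists $s$ with the following property. Let $R_1,\ldots,R_m$ be $s$-spaced sites in a grid $G$, and let the edges at each $h_i$ be matched, in clockwise order, with some of the edges leaving $R_i$. Then $H$, with its embedding, is a minor of $G$ in such a way that $h_i$ has branch set $R_i$, the edges at $h_i$ are the matched edges, and the branch set of $o$ contains the boundary of $G$.
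\end{lemma}

\begin{proof}
The ranges of the sites can be ordered in only finitely many ways; fix one. By a homeomorphism of the plane, draw $H$ so that the $h_i$ are small squares in this relative position and all edges consist of horizontal and vertical segments. Join $o$ to a surrounding rectangle. A fine enough lattice now contains a model of $H$, with as many concentric cycles around each $h_i$ as we need that meet only the paths entering it. For large $s$, inserting rows and columns stretches this model to fit $G$. The concentric cycles are used to steer the paths to the matched edges.
\end{proof}

When $o$ is not mentioned, it is an extra isolated vertex.

\section{Long constraints}\label{sec:long}

A {\em wall} is obtained from a grid by deleting some vertical edges, no two of which are opposite sides of a face. A set of vertices is {\em $s$-spread} if its members are at distance at least $s$ from one another and from the boundary.

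\begin{lemma}\label{long}
For each $t$ there are integers $\ell=\ell(t)$ and $s=s(t)$ with the following property. Let $\Gamma$ be a wall whose ground is a corner, let $\mu:V(\Gamma)\to\F^\ell$, and impose the constraint $\sum_vx_v\mu(v)=0$. Suppose that $U$ and $U'$ are disjoint $\ell$-sets, that $U\cup U'$ is $s$-spread, and that $\mu(U)$ and $\mu(U')$ are bases of $\F^\ell$. Then the network has an $M(K_t)$-minor.
\end{lemma}

\begin{proof}
We choose $\ell\ll h\ll s$. Call $\mu(v)$ the {\em label} of $v$. Labels add when edges are contracted.

Choose at most $2\ell+1$ long disjoint intervals of horizontal coordinates, all at distance at least three from the boundary and from the coordinates of $U\cup U'$. We can do this so that $U\cup U'$ lies between the first and the last interval, and so that two members whose horizontal coordinates differ by at least $s$ are separated by an interval. Do the same vertically. In each interval consider every second line running between columns, or between rows.

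For a vertical line and a horizontal line, consider the sum of the labels in their lower left quadrant. By the bipartite Ramsey theorem, we can choose $h$ lines from each interval so that this sum depends only on the two intervals. The chosen lines cut $\Gamma$ into connected blocks, and contracting the blocks gives a grid. An interior block with two opposite sides from the same interval has label zero. Call the other interior blocks {\em main}. They are $h$-spaced, there are at most $(2\ell)^2$ of them, and the members of $U\cup U'$ lie in distinct main blocks.

Divide the block of each $u\in U\cup U'$ into two connected parts. The part $P_u$ has the rows above $u$ and the vertices to the left of $u$ in its row. The other part has the remaining vertices, except that $u$ itself may go in either part. The determinant of the labels of $(P_u:u\in U)$ is a multi-affine function of these choices, and its top coefficient is $\det\mu(U)\ne0$. So we can make these labels a basis. We do the same for $U'$.

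Use Lemma~\ref{route} to join the boundary blocks, the complementary parts, and the remaining main blocks to the ground, and to connect the sets $P_u$ through blocks with label zero. A forest together with one further vertex is always planar. So we may place each $P_u$ at the ground or at any vertex of any forest of bounded size, and obtain that forest as a minor. Writing $x_u$ for the potential of $P_u$, the constraint becomes $x|_U=g\,x|_{U'}$ for an invertible matrix $g$.

We finish with an argument as in~\cite{DOOV}. Repeatedly choose a row of $g$ that is not constant on the remaining columns, keep a largest set of columns on which it is constant, and pick one of the columns not kept. Then apply Ramsey's theorem. With $p$ the characteristic of $\F$, we obtain a $pt^2\times pt^2$ submatrix with constant entries $\alpha$ below, $\beta$ on, and $\gamma\ne\beta$ above its diagonal.

Ground the members of $U'$ outside this submatrix. Divide its columns into consecutive groups of size $p$, indexed by $(i,j)\in\{1,\ldots,t\}^2$, and place group $(i,j)$ at an isolated vertex $w_j$. The first row $u_{ij}$ of that group then has potential $(\beta-\gamma)x_{w_j}$. Place $u_{i1},\ldots,u_{it}$ at the leaves of a star with centre $c_i$, and place the other members of $U$ at isolated vertices. The edges of the stars take the values $x_{c_i}-(\beta-\gamma)x_{w_j}$, so they form $M(K_{t,t})$.
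\end{proof}

The lemma also applies to the planar dual of a grid, grounded at the outer face: contract one edge from the ground to a corner and delete the other edges at the ground.

\section{Short constraints}

\begin{lemma}\label{short}
For each $t$ there are integers $q$ and $s'$ with the following property. Take a grid with no ground and with $q$ sites that are $s'$-spaced. In each site choose six {\em ports}, each with its own edge leaving the site, and delete all other edges incident with the site. On the ports of each site, ordered clockwise, impose a triple or a cross as the space of constraints. Then the network is not $t$-free.
\end{lemma}

\begin{proof}
We may assume that as many sites as we need carry the same constraints, and we avoid the others. By Lemma~\ref{route}, we obtain as a minor any plane network of bounded size that is built from edges and copies of this site.

Suppose that the constraints form a cross. Draw a large clique in the plane and put a site at each crossing. Potentials pass through a crossing up to non-zero factors, so each edge $ij$, with $i<j$, takes a value $x_i-g_{ij}x_j$ with $g_{ij}\ne0$. By Ramsey's theorem $g$ is constant on a $K_{2t}$, and this contains $M(K_{t,t})$.

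Now suppose that they form a triple. Identifying two ports that are consecutive in the support adds their coefficients. In this way we reduce to a support of size three, or to the constraint $x_1-x_2+x_3-x_4=0$ in clockwise order.

In the latter case, draw $K_t$ in the plane and regard the crossings as vertices. Take the planar dual, and put a site in each face that corresponds to a crossing. Potentials are now circulations in the drawing, and the constraint says that flow passes straight through each crossing. Keeping one segment of each edge of $K_t$ gives $M(K_t)^*$.

Finally, let the constraint be $ax+by+cu=0$, with $abc\ne0$ and with $x,y,u$ in clockwise order. The linear map $(x,y)\mapsto(x,u)$ is invertible, so it has finite order. Hence a fan of sites sharing the terminal $x$ realizes its inverse, which is the mirror image of the constraint. Now use the usual three-gate crossover~\cite{McColl}. Place $x,y,x',y'$ clockwise around $u$, and impose
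$$ax+by+cu=0,\qquad ax'+by+cu=0,\qquad ax+by'+cu=0$$
in three of the four triangles; the last two are mirror images of the first. These say that $x'=x$ and $y'=y$, and they restrict $x$ and $y$ no further. So we can realize crossings, and hence $M(K_t)$.
\end{proof}

\section{Localizing a grid minor}\label{sec:local}

A {\em model} of a grid $G$ in $M$ is an independent set $C$, disjoint from $E(G)$, with $(M/C)|E(G)=M(G)$. Each circulation $y$ of $G$ extends uniquely to a dependency $\wh y$ supported on $C\cup E(G)$, and all dependencies supported there arise in this way. The model is {\em $r$-local} if for each $c\in C$ there is a lattice square $\Delta_c$ of side $r$ such that $\wh y(c)=0$ whenever $y$ vanishes on all edges with an end in $\Delta_c$.

\begin{lemma}\label{localize}
For each $t$ there are $\rho_0$, $t'$ and $r$ such that the following holds for each $k$ and all large $n$. If $M$ is $t$-free and has an $n$-grid $G$ as a minor, then some $t'$-free $\rho_0$-perturbation of $M$, or of $M^*$, has an $r$-local model of a $k$-grid in $G$, or in $G^*$, respectively.
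\end{lemma}

\begin{proof}
Let $\ell=\ell(t)$, $s=s(t)$, $\rho_0=4\ell$ and $r=2s+1$, and take $t'$ from Lemma~\ref{perturb}. Write $M(G)=M/C\del D$, with $C$ independent and $D$ coindependent, and ground a corner of $G$.

The vectors in the row space of $M/C$ are given by potentials $x$, and the entry at $d\in D$ has the form $\sum_v\mu_d(v)x_v$. Dually, a circulation $y$ is given by a potential $h$ on the faces, zero on the outer face, and $\wh y(c)=\sum_f\nu_c(f)h_f$ for $c\in C$. Consider the standard matrix of $M$ for the basis consisting of $C$ and a spanning tree of $G$. The families $(\mu_d)$ and $(\nu_c)$ correspond to two disjoint blocks of this matrix, so we can alter either without affecting the other or $G$.

\begin{claim}
After a $\rho_0$-perturbation, there is a large grid $G'$ in $G$, disjoint from the boundary of $G$, within which the support of each $\mu_d$ and each $\nu_c$ has diameter less than $2s$.
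\end{claim}

\begin{proof}[Proof of claim]
Choose $m\le\ell$ as large as possible so that there are disjoint $m$-sets $U$ and $U'$ with $s$-spread union, and $m$ of the vectors $\mu_d$ whose span $L$ restricts onto both $\F^U$ and $\F^{U'}$. Contracting the corresponding elements and applying Lemma~\ref{long} shows that $m<\ell$. Call a vertex {\em safe} if it is at distance at least $s$ from $U\cup U'$ and from the boundary.

Given $d$, let $\mu$ and $\mu'$ be the members of $\mu_d+L$ that vanish on $U$ and on $U'$. By maximality, there are no safe $u$ and $v$ at distance at least $s$ with $\mu(u)\mu'(v)\ne0$. So either $\mu'$ vanishes on all safe vertices, or the safe part of the support of $\mu$ has diameter less than $2s$. Replace $\mu_d$ by $\mu'$ or $\mu$ accordingly. Doing this for all $d$ is a change of rank at most $m$. Treat the vectors $\nu_c$ dually, and take $G'$ with all its vertices and faces safe.
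\end{proof}

The perturbed matroid is $t'$-free. Call $d\in D$ a {\em joint} if the entries of $\mu_d$ on $G'$ have non-zero sum, and define {\em cojoints} $c\in C$ dually. Suppose that some $(k+1)$-grid $R$, far from the boundary of $G'$, has no face in the support of a cojoint. Then $C$ is an $r$-local model of $R$: if $\nu_c$ meets $R$ and $y$ vanishes around its support in $G'$, then $h$ is constant there and $\wh y(c)=0$. Dually, we are done if some such $R$ has no vertex in the support of a joint. We suppose that neither happens, and derive a contradiction.

Let $m=\ell(t')$. We can choose widely spaced sites $u_i,u_i',c_i,c_i'$, for $1\le i\le m$, such that each $u_i$ and $u_i'$ contains the support in $G'$ of a joint, and each $c_i$ and $c_i'$ contains that of a cojoint. We name these elements after their sites.

Draw the sites as points in the plane. Draw disjoint arcs from $u_i$ to $u_i'$, each with a choice of two routes around $c_i$ and a choice of two routes around $c_i'$. Each pair of routes forms a cycle enclosing only the one point. For each choice $\epsilon$ of routes, the complement of the $m$ arcs is connected. So we can draw a grid $\Gamma_\epsilon$, with the arcs in its outer face, such that the faces containing the points $c_i$ and $c_i'$ are $s(t')$-spread. Let $H$ be the union of all these drawings, with the crossings made into vertices. Lemma~\ref{route} gives $H$ as a minor of $G'$.

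Contract $G-V(G')$ to the ground and delete the edges joining it to $G'$. Delete the $2m$ cojoints and contract the rest of $C$; keep the $2m$ joints and delete the rest of $D$. Then pass to $H$. A vector in the resulting row space is given by a potential $x$ and a scalar $J_c$ for each cojoint. On the edges of $H$ it equals the potential difference plus $\sum_cJ_c\chi_c$. Here the sum of $\chi_c$ around a clockwise cycle is a constant $\sigma_c\ne0$ if the cycle encloses $c$, and is zero otherwise. At a joint $u$, the entry is a non-zero multiple of $x_u$ plus a linear function of $J$.

Given $\epsilon$, contract the joints and the chosen arcs, and keep only $\Gamma_\epsilon$. Eliminating the potentials along the $i$th arc leaves one equation $\sum_ca_{ic}J_c=0$. Changing the route around $c_i$, or around $c_i'$, changes only the coefficient $a_{ic_i}$, or $a_{ic_i'}$, and changes it by a non-zero constant. Determinants are multi-affine, so for some $\epsilon$ both $(a_{ic_j})$ and $(a_{ic_j'})$ are non-singular. The solutions $J$ then form an $m$-dimensional space that restricts onto the coordinates $c_j$ and onto the coordinates $c_j'$.

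The dual of this minor is the network on the planar dual of $\Gamma_\epsilon$ with the constraints $\sum_cJ_c\sigma_ch_c=0$, where $h_c$ is the potential of the face containing $c$. By Lemma~\ref{long} it has an $M(K_{t'})$-minor, a contradiction.
\end{proof}

For a subgraph $K$ of $G$, let $\wh K$ be the union of the supports of the vectors $\wh y$, over all circulations $y$ in $K$. If $K$ is $2$-connected, then $M|\wh K$ is connected and has $M(K)$ as a minor. If $K_1,\ldots,K_m$ are vertex-disjoint and the sets $\wh K_i$ are disjoint, then these sets are skew. In an $r$-local model this applies whenever the subgraphs are at distance more than $r$ from one another.

\section{Finding a planar piece}\label{sec:piece}

It is important that the bound in (a) below does not depend on $a$.

\begin{lemma}\label{piece}
For all $t$, $r$, $a$ and $k\ge5$, the following holds for large $n$. Let $M$ be $t$-free, with an $r$-local model of an $n$-grid $G$, and let $E'$ be a set of at most $a$ elements. Then there are a $2$-connected subgraph $\Gamma$ of $G$, a $k$-grid $H$ in $G$ disjoint from $\Gamma$, and disjoint sets $P,T\subseteq E(M)$ such that, with $S=\wh\Gamma$,
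\begin{itemize}
\item[(a)] $\wh H\subseteq P$, $P\cap(S\cup E')=\emptyset$, and $\lambda_{M/S}(P)\le4\ell(t)$,
\item[(b)] $(M/T)|P$ has a patchwork with a planar skeleton in which no patch contains all the edges of a $5$-grid in $H$, and
\item[(c)] $(M/T)|\wh H=M|\wh H$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\ell,s$ from Lemma~\ref{long} and $q,s'$ from Lemma~\ref{short}. Let $\Gamma_0$ be a brick wall, large in terms of $t$ and $a$. That is, between rows $j$ and $j+1$ we keep the vertical edges in the columns $i\equiv j\pmod 2$ and in the first and last columns. A {\em brick} is a bounded face with six vertices. Let $\Gamma\subseteq G$ be obtained by replacing each edge of $\Gamma_0$ with a straight path whose length is large in terms of $t$, $r$ and $k$.

Let $S_0$ consist of all of $S$ except one middle edge from each of these paths, and let $E_0=E(M)\setminus S$. Then $M/S_0$ has $M(\Gamma_0)$ as a restriction. Ground a corner of $\Gamma_0$. Represent $M/S_0$ by a matrix with a row $r_v$ for each other vertex $v$, and some further rows, so that the edges of $\Gamma_0$ have their usual incidence columns. The further rows span the row space $Y$ of $M/S$. For a set $U$ of vertices, let $Y_U\subseteq\F^{E_0}$ be spanned by $Y$ and the rows $r_u$ with $u\in U$.

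A {\em link} of order $m$ consists of disjoint $m$-sets $U$ and $U'$ with $s$-spread union, and a set $I\subseteq E_0$ of size $\dim Y+m$, such that both $Y_U$ and $Y_{U'}$ restrict onto $\F^I$. Contracting $I$ imposes on $\Gamma_0$ the constraint $\sum_v x_v\mu(v)=0$, where $\mu(v)$ is the image of $r_v$ in $\F^I/(Y|_I)$. So, by Lemma~\ref{long}, there is no link of order $\ell$. Choose a link of largest order $m<\ell$. Call a vertex {\em safe} if it is at distance at least $s$ from $U\cup U'$ and from the boundary of $\Gamma_0$.

Let $A$ and $A'$ be the matrices, with rows indexed by $I$ and an identity on the columns $I$, whose row spaces are $Y_U$ and $Y_{U'}$. Both spaces contain $Y$, so $A-A'$ has rank at most $m$. Let $a_v\in r_v+Y_U$ and $a_v'\in r_v+Y_{U'}$ be the vectors that vanish on $I$. As in matroid intersection~\cite{Edmonds}, we form a digraph on $E_0$. For $e\in I$ and $f\in E_0\setminus I$, there is an arc $e\to f$ if $A_{ef}\ne0$, and an arc $f\to e$ if $A'_{ef}\ne0$. For each safe vertex $v$, add a source with arcs to the support of $a_v$, and a sink with arcs from the support of $a_v'$.

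\begin{claim}\label{nopath}
If $u$ and $v$ are safe and at distance at least $s$, then there is no path from the source $u$ to the sink $v$.
\end{claim}

\begin{proof}[Proof of claim]
Take a shortest path $u,f_0,e_1,f_1,\ldots,e_j,f_j,v$. On the columns $f_0,\ldots,f_j$, the rows $a_u,A_{e_1},\ldots,A_{e_j}$ form a triangular matrix with non-zero diagonal, and so do the rows $A'_{e_1},\ldots,A'_{e_j},a_v'$. Thus $U\cup\{u\}$, $U'\cup\{v\}$ and $(I\setminus\{e_1,\ldots,e_j\})\cup\{f_0,\ldots,f_j\}$ form a link of order $m+1$, a contradiction.
\end{proof}

Choose a large rectangle $\Sigma$ of safe vertices, and in it a row of $q+\ell+a$ bricks. Enclose each chosen brick $b$ in a rectangle $R_b\subseteq\Sigma$ that contains all vertices within distance $s$ of $b$. Keep these rectangles far from one another and from the boundary of $\Sigma$. Take $\Sigma$ and each $R_b$ to consist of whole pairs $\{2i,2i+1\}$ of columns. Choose six disjoint paths in $R_b$ from the vertices of $b$ to a set $X_b$ of ports, each having an edge leaving $R_b$.

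Let $\Out_b$ be the set of elements reachable from the sources of $b$, let $\In_b$ be the set of elements from which a sink of $b$ is reachable, and let $P_b=\Out_b\cap\In_b$. By~\ref{nopath}, the sets $P_b$ are disjoint.

No arc leaves $\Out_b$. So one of the two blocks of $A$ crossing the corresponding partition is zero, and the other agrees with $A-A'$. Hence $\Out_b$ has connectivity at most $m$ in $M(A)$, and $\lambda_{M/S}(\Out_b)\le2m$. The same holds for $\In_b$, so $\lambda_{M/S}(P_b)\le4m$.

A {\em band} is a grid in $G$, consisting of $k$ rows or of $k$ columns, that runs across the brick $b$ between two opposite sides and is at distance more than $r$ from the other two. For a band $B$, put $B^+=\wh{\Gamma\cup B}\setminus S$. The brick has three vertices on its top side and three on its bottom side. Call a vertical band {\em left}, {\em middle} or {\em right} if, after $S_0$ is contracted, all its columns join the corresponding top and bottom vertices.

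\begin{claim}\label{bands}
The set $P_b$ contains $B^+$ for some horizontal band, some left band, some middle band, and some right band.
\end{claim}

\begin{proof}[Proof of claim]
The graph $(\Gamma\cup B)/\Gamma$ is $2$-connected, so $B^+$ is connected in $M/S$. If $\Delta_c$ misses $B$, then each circulation in $\Gamma\cup B$ agrees around $\Delta_c$ with a circulation in $\Gamma$, and so $c\notin B^+$. Thus bands at distance more than $r$ from one another give disjoint sets $B^+$. These sets are skew in $M/S$, because a circulation in the union of $\Gamma$ and the bands is a sum of circulations each using only one band. By Lemma~\ref{split}, among $4m+1$ such bands of each of the four kinds there is one for which $B^+$ is split by neither $\Out_b$ nor $\In_b$.

A row of the horizontal band joins distinct vertices $u$ and $u'$ of $b$. Close it to a cycle along the boundary of $b$, and restrict the resulting dependency to a vector $z$ on $E_0$. Then $z$ is supported on $B^+$ and is orthogonal to $Y$ and to every $r_v$ with $v\notin\{u,u'\}$, while $r_u\cdot z\ne0$. Hence $a_u\cdot z=a_u'\cdot z\ne0$. So $B^+$ meets both $\Out_b$ and $\In_b$, and therefore lies in $P_b$. The three vertical bands share edges with the horizontal one, so they lie in $P_b$ too.
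\end{proof}

The graph $\Gamma_0-\Sigma-U$ is connected. Contract its edges in $M/S_0$, and keep only the sets $P_b$ and the edges of $\Gamma_0[\Sigma]$. This minor is represented by the rows of $A$ together with the rows $a_v$ for $v\in\Sigma$, where the edges of $\Gamma_0[\Sigma]$ have their incidence columns. We identify each $v\in\Sigma$ with the unit vector of its row. Let $I_0=I\setminus\bigcup_bP_b$.

\begin{claim}\label{blocks}
In this matrix, the rows $I_0$ have rank at most $m$. Apart from these rows, the columns $P_b$ are zero outside the rows $(I\cap P_b)\cup V(R_b)$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $e\in I_0$ has a non-zero entry in a column of $P_b$. Then $e\in\In_b$, so $e\notin\Out_b$, and by~\ref{nopath} $e$ is in no other $\Out_{b'}$. So row $e$ of $A'$ vanishes on every $P_{b'}$, and there the row of $A$ agrees with that of $A-A'$. This proves the first statement. The second is immediate from~\ref{nopath}.
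\end{proof}

Remove the rows $I_0$, which amounts to contracting $I_0$. Let $N_b$ be the restriction of the resulting matroid to $P_b\cup E(R_b)$. Then $N_b|P_b=(M/T)|P_b$, where $T$ consists of $S_0$, the edges of $\Gamma_0-\Sigma-U$, and $I\setminus P_b$. We now discard three kinds of brick.

First, discard $b$ if $P_b$ meets $E'$. This removes at most $a$ bricks.

Second, discard $b$ if $\spn K\cap\spn{X_b}$ is a triple or a cross for some $K\subseteq E(N_b)$. By~\ref{blocks}, we can contract these sets $K$ simultaneously, delete the rest of the matroids $N_b$ concerned, and so impose exactly these constraints on the ports. Contracting alternate horizontal edges outside those rectangles turns $\Gamma_0[\Sigma]$ into a grid with $s'$-spaced sites. By Lemma~\ref{short}, fewer than $q$ bricks are removed.

Third, let $W_b$ be the union of $E(R_b)$, $X_b$, and the four sets $B^+$ in~\ref{bands}. Before the rows $I_0$ are removed, the dependencies of $\bigcup_bW_b$ are just those given by the circulations in the corresponding graph, where each member of $X_b$ is an edge to the ground. In particular, the sets $W_b$ are skew. Discard $b$ if removing the rows $I_0$ creates a new dependency in $W_b$. Those rows have rank at most $m$, so among new dependencies from $m+1$ bricks some non-trivial combination would be an old dependency, contrary to skewness. So at most $m$ bricks are removed.

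Some brick $b$ remains. Let $P=P_b$, and let $H$ be a $k$-grid in the middle of its horizontal band. Then (a) and (c) hold. By Lemma~\ref{planar}, there is a patchwork $(N_b,V)$ with $X_b\subseteq V$ and with a planar skeleton. To prove (b), it remains to consider a $5$-grid $H'$ in $H$.

Let $\Lambda$ be the graph formed by $R_b$ and the four bands. No set of four vertices separates $H'$ from $X_b$ in $\Lambda$. Indeed, such a set misses the interior of one of the five rows of the band through $H'$, the interior of one column of each vertical band, and one of the six paths from $b$ to $X_b$. So $\Lambda$ has five disjoint paths from $H'$ to $X_b$. Since $b$ survived the third step, it follows that $\lambda_{N_b\cup X_b}(F)\ge4$ whenever $E(H')\subseteq F\subseteq E(N_b)$. So no patch contains $E(H')$.
\end{proof}

\section{Cutting out a disc}

\begin{lemma}\label{disc}
For all $r$ and $k\ge5$, the following holds for large $n$. Let $(N,V)$ be a patchwork with a planar skeleton, and let $N|Q$ be connected. Suppose that $N$ has an $r$-local model of an $n$-grid $G$, that $\wh G$ and $Q$ are skew, and that no patch contains all the edges of a $5$-grid in $G$. Then some $k$-grid in $G$ is flat in $N$, with a set $A$ disjoint from $Q$ and a vertex set contained in $V$.
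\end{lemma}

\begin{proof}
Let $K$ be the set of attachments of the patches that meet $Q$. As $Q$ is connected, $K$ induces a connected subgraph of the skeleton. Let $A$ be the union of the patches that miss $Q$ and have no attachment in $K$. Let $X$ be the set of vertices in $V\setminus K$ with a neighbour in $K$. Then $(N|A,V\setminus K)$ is a patchwork. It satisfies (F1), since the spans of the patches are independent modulo $\spn V$. It satisfies (F2), since $K$ lies in one face of its skeleton. So it suffices to find a $k$-grid $R$ in $G$ with $\wh R\subseteq A$.

Suppose that there is none. Choose many widely spaced $k$-grids $R$, and for each an element $e_R\in\wh R\setminus A$. Let $Y$ be the set of these elements. The sets $\wh R$ are connected and skew, and no patch contains one of them. By Lemma~\ref{split}, each patch contains at most three elements of $Y$. In particular, $K\ne\emptyset$.

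Enlarge each $R$ by $r+1$ on all sides to a site. Some face of $R$ gives a dependency that is non-zero at $e_R$. Choose two paths across the site, with the same ends, that differ by this face. Consider circulations that use only one given path of the two within the site. By locality, $\wh y(e_R)$ is a constant multiple of the flow along that path, and for at least one of the paths the constant is non-zero. By Lemma~\ref{route}, we can route a large grid with each edge passing through its own site along such a path. Hence there is a set $T\supseteq Q$ such that $N'=(N/T)|Y$ is the cycle matroid of a large grid.

Join two vertices of $V$ when they form the support of the base vector of a circuit of $N/V$ in $T$, and call the components of this graph {\em classes}. Each class is connected in the skeleton. Modulo $\spn T$, the space $\spn V$ is the direct sum of the spans of the classes, and each of these has dimension at most one.

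Some class $K_0$ contains an attachment of every patch that meets $Q$. This is clear if $Q$ lies in one patch. Otherwise, since $Q$ is connected, Lemma~\ref{adjacent} applied to $(N|Q,V)$ puts the attachments of all the patches of $(N|Q,V)$ in one class. Therefore every attachment of a patch meeting $Y$ is within distance two of $K_0$ in the skeleton.

Contract the classes in the skeleton, and keep the vertices within distance two of $K_0$. This planar graph has radius at most two, so it has tree-width at most seven~\cite{GM3}. The attachments of each patch meeting $Y$ give a clique in it. So we can divide those patches into two groups, each containing at least a quarter of $Y$, such that at most eight classes contain attachments from both groups. The resulting partition of $N'$ has connectivity at most eight, which is impossible in a large grid.
\end{proof}

\section{The main theorem}\label{sec:main}

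\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $k\ge5$. Take $\rho_0$, $t'$ and $r$ from Lemma~\ref{localize}, and let $c=4\ell(t')$ and $\rho=\rho_0+4c$. After a $\rho_0$-perturbation, and possibly dualizing, we may assume that $M$ is $t'$-free and has an $r$-local model of a grid $H_0$ that is as large as we need.

For $i=1,\ldots,c+1$, apply Lemma~\ref{piece} to $H_{i-1}$, with $E'=\emptyset$, to obtain $\Gamma_i$, $S_i$, $H_i$, $P_i$ and $T_i$. Then apply it to $H_{c+1}$, with $E'$ consisting of one element from each $S_i$, to obtain $\Gamma$, $S$, $H$, $P$ and $T$. We choose the sizes of the grids in reverse order, so that $H$ is large enough for Lemma~\ref{disc}.

The graphs $\Gamma_1,\ldots,\Gamma_{c+1},\Gamma,H$ are vertex-disjoint. Also, $S_i$ is disjoint from $\wh H_i$, which contains all the later sets $S_j$, as well as $S$ and $\wh H$. So $S_1,\ldots,S_{c+1},S,\wh H$ are skew and connected. Since $\lambda_{M/S}(P)\le c$, Lemma~\ref{split} gives an index $j$ such that $P$ does not split $S_j$. By the choice of $E'$, the set $P$ is disjoint from $S_j$.

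Let $A_0=P\cap P_j$. We have $S\cup\wh H\subseteq\wh H_j\subseteq P_j$, so $\wh H\subseteq A_0$, and Lemma~\ref{uncross} gives
$$\lambda_{M/S}(A_0)\le2c .$$
Let $N=(M/T_j)|(A_0\cup S)$. By Lemma~\ref{piece}(b), there is a patchwork $(N,V)$ with a planar skeleton in which no patch contains all the edges of a $5$-grid in $H$. By Lemma~\ref{piece}(c), $N$ agrees with $M$ on $S\cup\wh H$. So Lemma~\ref{disc} applies with $Q=S$. It gives a $k$-grid in $H$ that is flat in $N$, say with sets $A\subseteq A_0$ and $X\subseteq V'\subseteq V$.

By Lemma~\ref{glue}, there is a $4c$-perturbation $M'$ of $M$ in which $M'|(A_0\cup S)=N$ and
$$\spn{E(N)\cup V}\cap\spn{E(M)\setminus A_0}=\spn S .$$
Since $S\subseteq E(N)\setminus A$, it follows that
$$\spn{A\cup V'}\cap\spn{E(M)\setminus A}=\spn{A\cup V'}\cap\spn{E(N)\setminus A}\subseteq\spn X .$$
Thus the $k$-grid is flat in $M'$.
\end{proof}

\section*{Statement of AI use}
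This paper, including its proofs, was produced by an AI system.

\end{document}
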